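# Necessary and sufficient conditions for the asymptotics of the quenched survival probability of a branching random walk in random environment with a barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** A branching random walk in an i.i.d. environment indexed by time is killed above a barrier that exceeds the critical one by $\varepsilon n$ in generation $n$. Lv and Hong (2024) gave sufficient conditions under which the quenched survival probability satisfies $\sqrt\varepsilon\log\varrho_{\mathcal L}(\varepsilon)\to\gamma$ as $\varepsilon\downarrow0$. We give necessary and sufficient conditions for this convergence in probability, almost surely, and in $L^p$ for every $p>0$. Although $\gamma$ involves only second moments, the threshold for almost sure convergence is a third moment of the environment. For a constant environment we obtain the exact condition for the theorem of Gantert, Hu and Shi.

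## 1 Introduction

### 1.1 Model

Let $\mathcal L=(\mathcal L_n)_{n\ge1}$ be an i.i.d. sequence of laws of point processes on $\mathbb R$. One particle starts at the origin. Given $\mathcal L$, particles reproduce independently, and the displacements of the children of a particle in generation $n-1$ have law $\mathcal L_n$. This is the branching random walk in random environment (BRWre) of Biggins and Kyprianou [2]. A constant environment gives the ordinary branching random walk (BRW).

We write $\mathbf P_{\mathcal L},\mathbf E_{\mathcal L}$ for the quenched law and expectation, and $\mathbf P,\mathbf E$ for the annealed ones. A particle $u$ has generation $|u|$, position $V(u)$ and ancestors $u_0,u_1,\dots$. A *ray* is an infinite line of descent.

Let $\kappa_n(\theta)=\log\mathbf E_{\mathcal L}\sum_\zeta e^{-\theta\zeta}$, where $\zeta$ runs over a point process of law $\mathcal L_n$. Fix $\vartheta>0$ with $\kappa_1(\vartheta)$ a.s. finite, and put
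$$K_n=\sum_{i\le n}\kappa_i(\vartheta),\qquad U(u)=\vartheta V(u)+K_{|u|}.$$
Particles of generation $j$ above $\varepsilon j-K_j/\vartheta$ are killed. The quenched survival probability is therefore
$$\varrho_{\mathcal L}(\varepsilon)=\mathbf P_{\mathcal L}\big(\text{some ray satisfies }U(u_j)\le\vartheta\varepsilon j\text{ for all }j\big).$$

### 1.2 Earlier work on the barrier problem of BRW

The problem goes back to Biggins, Lubachevsky, Shwartz and Weiss [3]. Gantert, Hu and Shi [5] proved that the logarithm of the survival probability is asymptotic to a constant times $\varepsilon^{-1/2}$. Bérard and Gouéré [1] sharpened this for bounded steps, and Mallein [13] gave another proof.

For a related quantity, the consistent maximal displacement, Mallein [14] found a necessary and sufficient integrability condition. His theorem is the model for ours.

### 1.3 Earlier work on the barrier problem of BRWre

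Mallein and Miłoś [15] showed that the leftmost particle follows $-K_n/\vartheta$ up to a logarithmic term. Lv [7] and Lv and Hong [9] developed quenched small deviation estimates, which led to survival criteria and extinction rates in [10, 8].

The closest work is that of Lv and Hong [11]. For a constant $\gamma<0$ they proved that
$$\sqrt\varepsilon\log\varrho_{\mathcal L}(\varepsilon)\longrightarrow\gamma\qquad(\varepsilon\downarrow0)\tag{1.1}$$
in probability, almost surely or in $L^p$, under several linked moment assumptions. For example, their almost sure statement requires more than eleven moments of $\kappa_1(\vartheta)-\vartheta\kappa_1'(\vartheta)$. We determine exactly when (1.1) holds in each of the three senses.

### 1.4 Organization

Section 2 states the results. Sections 3 and 4 prove the upper bound and the necessity of our conditions. Sections 5–8 prove their sufficiency.

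## 2 Main result

### 2.1 Assumptions

For a particle $v$ let $W(v)=\sum e^{-(U(u)-U(v))}$, summed over the children $u$ of $v$. Write $W$ for its value at the root, so that $\mathbf E_{\mathcal L}W=1$. Define a pair $(X,\xi)$ by
$$\mathbf E_{\mathcal L}f(X,\xi)=\mathbf E_{\mathcal L}\sum_{|u|=1}e^{-U(u)}f(U(u),\log W).$$
Put $\sigma^2=\mathbf E[(\mathbf E_{\mathcal L}X)^2]$ and $\sigma_*^2=\mathbf E[\operatorname{Var}_{\mathcal L}X]$. Our only standing assumption is

**(A0)** $\mathbf EX=0$ and $\sigma_*>0$.

This follows from the basic assumption of [11], namely that $\kappa=\mathbf E\kappa_1$ is finite on $[0,\bar\theta]$ for some $\bar\theta>\vartheta$, with $\kappa(\vartheta)=\vartheta\kappa'(\vartheta)$ and $\kappa(0)>0$. Indeed $\mathbf E_{\mathcal L}X=\kappa_1(\vartheta)-\vartheta\kappa_1'(\vartheta)$. Also, $\sigma_*=0$ would make $\kappa$ affine and force $\kappa(0)=0$.

Let $N(x)=\#\{|u|=1:U(u)\le x\}$. The following quantities depend only on $\mathcal L_1$:
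$$Y(x)=-\log\mathbf P_{\mathcal L}(N(x)\ge1),\qquad R=\inf\{x\ge0:Y(x)\le x\},$$
$$g(x)=\mathbf P_{\mathcal L}(|X|\le x,\ \xi\le x),\qquad h(x)=\min\{x,-\log g(x)\}.$$
Thus $R$ is large when a generation kills almost all particles or pushes them far to the right. A subscript $i$, as in $R_i$, denotes the same quantity computed from $\mathcal L_i$. The central condition is

**(H)** $\displaystyle\lim_{x\to\infty}x^2\,\mathbf Eh(x)=0$.

### 2.2 Main results

Suppose $\mathbf EX^2<\infty$. Let $\mathsf B=\sigma_*B+\sigma B'$, where $B,B'$ are independent standard Brownian motions. After scaling, the $L^1$ part of Lv's theorem gives the following.

**Theorem I** ([7, Theorem 2.1]). *There is a function $\hat\gamma:\mathbb R\to(0,\infty)$, with $\hat\gamma(0)=\pi^2/2$, for which the following holds with $\gamma_\sigma=\sigma_*^2\hat\gamma(\sigma/\sigma_*)$. Let $I$ be a compact interval of length $d$, let $I_0$ be a compact interval in its interior, and let $I_1\subset I$ be a nondegenerate closed interval. As $D\to\infty$, both*
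$$-\tfrac1D\,\mathbb E\log\sup_y\mathbb P(y+\mathsf B_s\in I\ \forall s\le D\mid B')$$
*and*
$$-\tfrac1D\,\mathbb E\log\inf_{y\in I_0}\mathbb P(y+\mathsf B_s\in I\ \forall s\le D,\ y+\mathsf B_D\in I_1\mid B')$$
*tend to $\gamma_\sigma/d^2$.*

The constant in (1.1) is $\gamma=-\sqrt{\gamma_\sigma/\vartheta}$. (In [11] the argument of $\hat\gamma$ is printed as $\sigma^2/\sigma_*^2$, but the proofs there use the constant of Theorem I.) With $\log^-x=\max(-\log x,0)$, put
$$Y^*=Y^*(\varepsilon)=\log^-\mathbf E_{\mathcal L}\big[N(\vartheta\varepsilon)\wedge e^{|\gamma|/\sqrt\varepsilon}\big].$$
Note that $Y^*\le Y(\vartheta\varepsilon)\le Y(0)$. So $\sqrt\varepsilon\,Y^*\to0$ whenever a child can be born with $U\le0$.

**Theorem 2.1.** *Assume (A0).*

*(1) If $\mathbf EX^2=\infty$, then $\sqrt\varepsilon\log\varrho_{\mathcal L}(\varepsilon)\to-\infty$ a.s.*

*In the remaining statements, $\mathbf EX^2<\infty$ and $p>0$.*

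*(2) $\limsup_{\varepsilon\downarrow0}\sqrt\varepsilon\log\varrho_{\mathcal L}(\varepsilon)\le\gamma$ a.s.*

*(3) (1.1) holds in probability if and only if (H) holds and $\sqrt\varepsilon\,Y^*\to0$ in probability.*

*(4) (1.1) holds a.s. if and only if (H) holds, $\sqrt\varepsilon\,Y^*\to0$ a.s., and $\mathbf ER^3<\infty$.*

*(5) (1.1) holds in $L^p$ if and only if (H) holds, $\sqrt\varepsilon\,Y^*\to0$ in $L^p$, and*
$$\mathbf E|\log\varrho_{\mathcal L}(\varepsilon_0)|^p<\infty\quad\text{for some }\varepsilon_0>0.\tag{2.1}$$

*(6) Condition (2.1) implies $\mathbf ER^{p+1}<\infty$. Given the other two conditions of (5), it holds if $\mathbf EY(x)^{p+1}<\infty$ for some $x$.*

*(7) If (H) holds and $\mathbf E[Y(0)^{p+1}+R^{p+3}]<\infty$, then $\mathbf P(|\sqrt\varepsilon\log\varrho_{\mathcal L}(\varepsilon)-\gamma|>x)=O(\varepsilon^{p/2})$ for every $x>0$.*

**Corollary 2.1.** *Assume (A0) and $\mathbf EX^2<\infty$.*

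*(a) For a constant environment, (1.1) holds if and only if $x^2\,\mathbf E[W;\log W>x]\to0$.*

*(b) Let $J=\mathbf E_{\mathcal L}(|X|+\xi^+)$. If $\mathbf E[(\xi^+)^2+J^3]<\infty$ and $Y(0)<\infty$ a.s., then (1.1) holds a.s. If also $\mathbf EY(0)^{p+1}<\infty$, it holds in $L^p$.*

The condition in (a) is the one in [14].

We compare (b) with [11], using the labels of that paper. Its assumption (A1) gives the conditions on $X$. By Hölder's inequality, (A2) gives $\log^+\mathbf E_{\mathcal L}W^{1+t}\in L^3$ for small $t$. Since $\mathbf E_{\mathcal L}W^{1+t}=\mathbf E_{\mathcal L}e^{t\xi}$, this gives the conditions on $\xi$. So for almost sure convergence, all of (A3) and the extra inequality in [11, Theorem 2.1(4)] can be replaced by $Y(0)<\infty$.

Under (A1)–(A3) we have $Y(0)\in L^{\lambda_6}$ and $R\le4J+2\in L^{2\lambda_6}$. Hence (5) and (7) apply with $p=\lambda_6-1$, whereas the range in [11] lies below $\lambda_6-2$.

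Lv and Hong also ask whether their hypothesis on children with $U>0$ is necessary. It is not. Let $\mathcal L_1$ be, with equal probabilities, binary branching with Gaussian steps or a single child with no displacement. Then their hypothesis fails and (b) applies.

**Example 2.1.** Let $Q,Q_1,Q_2,\dots\ge0$ be i.i.d. with finite variance, and let $k>e^{\mathbf EQ}$ be an integer. Under $\mathcal L_n$, with probability $e^{-Q_n}$ a particle has $k$ children with independent standard Gaussian displacements. Otherwise it has none. Take $\vartheta^2=2(\log k-\mathbf EQ)$. Then (1.1) holds

- in probability if and only if $x^3\mathbf P(Q>x)\to0$;
- almost surely if and only if $\mathbf EQ^3<\infty$;
- in $L^p$ if and only if $x^3\mathbf P(Q>x)\to0$ and $\mathbf EQ^{p+1}<\infty$.

### 2.3 Prospect

All our conditions except (2.1) concern a single generation. Part (6) places (2.1) between two one-generation conditions, which coincide in Example 2.1. We do not have a one-generation equivalent in general. The question in [11] on the speed of the system with selection is not treated here.

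### 2.4 The outline of the proof

As in Mogul'skii's method [16], we cut time into blocks on which the associated walk is nearly Brownian. The upper bound uses the first moment decomposition of [5, 14]. Following [14], we retain the loss caused by truncation, and this yields the necessity of (H).

The lower bound uses neither the strong approximation nor the auxiliary branching processes of [11]. We build one $L^2$-bounded martingale over infinite time, in the spirit of the weighted second moment method of Lyons [12]. It lives on particles in a tube that is allowed to move in exceptional generations. All errors are then controlled by suprema of random walks with negative drift. A separate argument takes the first particles away from the barrier.

## 3 Preparation 1: The associated walk

Put
$$\ell=(\vartheta\varepsilon)^{-1/2},\qquad d_*=\sqrt{\gamma_\sigma},\qquad Z_\ell=-\log\varrho_{\mathcal L}(\varepsilon).$$
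The barrier for $U$ is $j\ell^{-2}$. The variable $Z_\ell$ is nondecreasing in $\ell$, and (1.1) reads $Z_\ell/\ell\to d_*$. Constants $C$ never depend on $\ell$.

Under $\mathbf P_{\mathcal L}$ let $(X_i,\xi_i)$ be independent, with laws defined from $\mathcal L_i$ as in Section 2.1. Put $T_j=\sum_{i\le j}X_i$ and $G_i(x)=\{|X_i|\le x,\ \xi_i\le x\}$. Induction on $j$ gives the many-to-one formula (compare [5, 10, 14]): for $f\ge0$,
$$\mathbf E_{\mathcal L}\sum_{|u|=j}e^{-U(u)}f\big((U(u_i)-U(u_{i-1}),\log W(u_{i-1}))_{i\le j}\big)=\mathbf E_{\mathcal L}f\big((X_i,\xi_i)_{i\le j}\big).\tag{3.1}$$
In particular, each generation has on average at most $e^x$ particles with $U\le x$, and $\mathbf P_{\mathcal L}(W>e^x)\le e^{-x}$. Since $N(x)$ is finite, $Y$ is right-continuous. Hence $R<\infty$ and $Y(R)\le R$.

**Lemma 3.1.**

*(a) $g(R+1)\ge e^{-2R-1}$, and $h(x)\le2R+1$ for all $x$.*

*(b) If $R>2x$, then $h(x)=x$. Hence (H) implies $\mathbf P(R>x)=o(x^{-3})$.*

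*(c) $Z_\ell\ge R_j-j\ell^{-2}-\log2$ for all $j\ge1$.*

**Proof of Lemma 3.1.** (a) The event $\{N(R)\ge1,\ W\le e^{R+1}\}$ has probability at least $e^{-R}-e^{-R-1}\ge e^{-R-1}$. On it some child has $-R-1\le U\le R$, and so $e^{-U}\ge e^{-R}$. This proves the first claim. The second follows because $g$ is nondecreasing and $h(x)\le x$.

(b) Here $Y(x)\ge Y(2x)>2x$, so $g(x)\le e^x\mathbf P_{\mathcal L}(N(x)\ge1)\le e^{-x}$.

(c) We may assume $R_j>0$. Let $0\le y<R_j$. On a surviving ray, either $U(u_{j-1})\le j\ell^{-2}-y$, or $U(u_{j-1})\le j\ell^{-2}$ and $u_{j-1}$ has a child with displacement at most $y$. Since $Y_j(y)>y$, each alternative has probability at most $e^{j\ell^{-2}-y}$. Let $y\uparrow R_j$. ∎

In the rest of this section $\mathbf EX^2<\infty$. Given $D>0$, put $n=\lceil D\ell^2\rceil$. *Block $k$* consists of the steps $(k-1)n+1,\dots,kn$.

**Lemma 3.2.** *Let $\nu_\ell$ be the quenched law on $C[0,D]$ of the polygonal line through the points $(iD/n,T_i/\ell)$, $0\le i\le n$. The random measure $\nu_\ell$ converges in distribution to the conditional law of $\mathsf B$ given $B'$.*

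**Proof of Lemma 3.2.** By Donsker's theorem, the quenched mean path converges in distribution to $\sigma B'$.

Let $\bar X_i=X_i-\mathbf E_{\mathcal L}X_i$. Apply the strong law to $\mathbf E_{\mathcal L}[\bar X_i^2;|\bar X_i|\ge K]$ for $K=0,1,\dots$. It shows that a.s. the quenched variances average to $\sigma_*^2$ and Lindeberg's condition holds. By the invariance principle for independent variables, the quenched law of the centred path converges a.s. to the law of $\sigma_*B$. Finally, translation of a measure by a path is jointly continuous. ∎

**Lemma 3.3.** *Let $d>0$ and $\lambda<\gamma_\sigma/d^2$. For every large $D$ there is $K$ with the following property. For large $\ell$ there is a function $\psi\in[0,K]$ of $\mathcal L_1,\dots,\mathcal L_n$, with $\mathbf E\psi\ge\lambda D$, such that the event $\mathcal C=\{\max_{0\le i,j\le n}|T_i-T_j|\le d\ell+D+1\}$ satisfies, for all $x>0$,*
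$$\mathbf P_{\mathcal L}(\mathcal C)\le e^{-\psi},\qquad \mathbf P_{\mathcal L}\Big(\mathcal C\cap\bigcap_{i\le n}G_i(x)\Big)\le\exp\Big(-\psi-\frac12\sum_{i\le n}h_i(x)\Big).$$

**Proof of Lemma 3.3.** Choose $d<d'<d''$ with $\lambda<\gamma_\sigma/d''^2$. A path from $0$ with oscillation at most $d'$ stays in one of a fixed finite family of intervals of length $d''$. By Theorem I, for large $D$ and then large $K$,
$$\mathbb E\big[K\wedge\log^-\mathbb P(\operatorname{osc}_{[0,D]}\mathsf B\le d'\mid B')\big]>\lambda D.$$
Since $\mathbf EX^2<\infty$, we can choose $y=y_\ell=o(\ell)$ with $\ell\,\mathbf E[|X|;|X|>y]\to0$. Put
$$e_\ell=\frac2{(d'-d)\ell}\Big(4Ky+e^{2K}\sum_{i\le n}\mathbf E_{\mathcal L}[|X_i|;|X_i|>y]\Big),\qquad\psi=K\wedge\log^-\big(\nu_\ell(\operatorname{osc}\le d')+e_\ell\big).$$
Then $\mathbf Ee_\ell\to0$. The set $\{\operatorname{osc}\le d'\}$ is closed and $K\wedge\log^-$ is Lipschitz. Lemma 3.2 and the portmanteau theorem therefore give $\mathbf E\psi\ge\lambda D$ for large $\ell$. The first inequality is clear.

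For the second, let $\Lambda=-\sum_{i\le n}\log g_i(x)\ge\sum_{i\le n}h_i(x)$. If $\Lambda>2K$, the probability is at most $e^{-\Lambda}\le e^{-K-\Lambda/2}$, as required.

Suppose $\Lambda\le2K$. Let $X_i'=X_i$ on $G_i(x)$. Otherwise draw $X_i'$ independently from the law of $X_i$ given $G_i(x)$. Then $X'_i$ has this conditional law, and
$$\mathbf E_{\mathcal L}|X_i-X_i'|\le2y(1-g_i(x))+g_i(x)^{-1}\mathbf E_{\mathcal L}[|X_i|;|X_i|>y].$$
By Markov's inequality, $\sum_i|X_i-X_i'|>(d'-d)\ell/2$ has probability at most $e_\ell$. For large $\ell$ it follows that $\mathbf P_{\mathcal L}(\mathcal C\mid\bigcap_iG_i(x))\le\nu_\ell(\operatorname{osc}\le d')+e_\ell$. So the probability in question is at most $e^{-\psi-\Lambda}$. ∎

## 4 Proofs of Theorem 2.1 (1), (2) and of necessity

Let $\bar\varrho_\ell\ge e^{-Z_\ell}$ be the quenched survival probability under the barrier $\phi_j=1+j\ell^{-2}$ for $U$. Take integers $j_1\le j_2$, widths $d(j)>0$, and a level $x$ with $x\ge d(j)\ell$ for $j\le j_1$. Let $P_j$ be the quenched probability that
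$$\phi_i-d(i)\ell\le T_i\le\phi_i\quad(1\le i\le j),\qquad\xi_i\le x\quad(1\le i\le j\wedge j_1).$$
A surviving ray either obeys the corresponding constraints until time $j_2$ or first violates them at some time $j$. In the latter case it falls below the tube, or $W(u_{j-1})>e^x$. By (3.1),
$$\bar\varrho_\ell\le e^{\phi_{j_2}}P_{j_2}+2\sum_{j=1}^{j_2}e^{\phi_j-d(j)\ell}P_{j-1}.\tag{4.1}$$

**Proof of Theorem 2.1 (1).** Under $\mathbf P$ the $X_i$ are i.i.d. Fix $d>0$ and let $n=\lceil\ell^2\rceil$. Esseen's concentration inequality [4] states that
$$\sup_y\mathbf P(T_n\in[y,y+d\ell])\le C\Big(n\,\mathbf E\min\{1,(X_1-X_2)^2/(d\ell)^2\}\Big)^{-1/2}.$$
The right side tends to $0$ because the variance is infinite. Take $d(j)=d$ and $j_1=0$. Then $\mathbf EP_j\le e^{-3\lfloor j/n\rfloor}$ for large $\ell$. Letting $j_2\to\infty$ in (4.1) gives $\mathbf E\bar\varrho_\ell\le C\ell^2e^{-d\ell}$.

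Markov's inequality, the Borel–Cantelli lemma along integers, and monotonicity give $\liminf Z_\ell/\ell\ge d$ a.s. Since $d$ is arbitrary, (1) follows. ∎

From now on $\mathbf EX^2<\infty$.

**Proposition 4.1.** *Let $0<\alpha<d_*/2$ and $\Lambda_\ell=\ell^{-1}\sum_{i\le d_*\ell^3/4}h_i(2d_*\ell)$. Outside an event of probability $O(e^{-\ell^{1/4}})$,*
$$\ell^{-1}\log\bar\varrho_\ell\le-d_*+\tfrac12\max\{-\alpha,\ 3\alpha-\Lambda_\ell\}+o(1),$$
*where the $o(1)$ is deterministic.*

**Proof of Proposition 4.1.** Since $(1\pm\alpha/d_*)^{-2}>1\mp2\alpha/d_*$, Lemma 3.3 applies to both pairs $(d,\lambda)=(d_*\pm\alpha,\,1\mp2\alpha/d_*)$, with a common $D$.

Let $j_1$ be the first multiple of $n$ above $d_*\ell^3/4$. Take $d(j)=d_*+\alpha$ for $j\le j_1$ and $d(j)=d_*-\alpha$ afterwards. Take $x=2d_*\ell$ and $j_2=\lceil s_2\ell^3\rceil$, where $s_2$ is a large constant. Up to time $j_1$ the constraints imply $G_i(x)$.

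We bound $P_j$ by a product over complete blocks. Before $j_1$ we use the second inequality of Lemma 3.3. We then omit one block and use the first inequality for the rest. This involves $O(\ell)$ independent bounded variables $\psi$. By Hoeffding's inequality, outside an event of the stated probability none of their partial sums falls more than $\ell^{2/3}$ below its mean. Then, uniformly in $j=s\ell^3\le j_2$,
$$\ell^{-1}\log(e^{\phi_j}P_{j-1})\le o(1)+\begin{cases}\alpha/2,&j\le j_1,\\ \alpha/2-\Lambda_\ell/2-(2\alpha/d_*)(s-d_*/4),&j>j_1.\end{cases}$$
For large $s_2$ the first term of (4.1) is at most $e^{-2d_*\ell}$. Each of the $O(\ell^3)$ other terms obeys the claimed bound. ∎

**Proof of Theorem 2.1 (2).** Apply the Borel–Cantelli lemma along integers, use monotonicity in $\ell$, and let $\alpha\downarrow0$. This gives the stronger statement
$$\limsup_{\ell\to\infty}\ell^{-1}\log\bar\varrho_\ell\le-d_*\quad\text{a.s.}\tag{4.2}$$
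∎

**Proof of necessity in (3)–(5), and of the first claim of (6).**

*Step 1: condition (H).* Suppose $Z_\ell/\ell\to d_*$ in probability. By Proposition 4.1, $\mathbf P(\Lambda_\ell\ge4\alpha)\to0$ for every small $\alpha$. Hence
$$\big(\mathbf Ee^{-h(2d_*\ell)/\ell}\big)^{\lfloor d_*\ell^3/4\rfloor}=\mathbf Ee^{-\Lambda_\ell}\to1,$$
and so $\ell^3\mathbf E[1-e^{-h(2d_*\ell)/\ell}]\to0$. Since $h(2d_*\ell)/\ell\le2d_*$, this is (H).

*Step 2: the conditions on $Y^*$.* On $\{Y(0)<\infty\}$ we have $Y^*/\ell\to0$. On $\{Y(0)=\infty\}$, every surviving child of the root has $0<U\le\ell^{-2}$. Let $\bar\varrho_\ell'$ be $\bar\varrho_\ell$ for the environment shifted by one step. On this event, for $\ell\ge1$,
$$e^{-Z_\ell}\le\mathbf E_{\mathcal L}\big[1\wedge N(\ell^{-2})\bar\varrho'_\ell\big]\le\max(\bar\varrho_\ell',e^{-d_*\ell})\,\mathbf E_{\mathcal L}\big[N(\ell^{-2})\wedge e^{d_*\ell}\big].$$
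By (4.2), in both cases $Y^*/\ell\le(Z_\ell/\ell-d_*)^++o(1)$ a.s. This gives the conditions on $Y^*$ in (3) and (4). For (5), the bound $Y^*\le Y(\ell^{-2})\le Z_\ell$ supplies uniform integrability. Condition (2.1) is plainly necessary in (5).

*Step 3: the moments of $R$.* If $\mathbf ER^3=\infty$, then $\limsup R_j/j^{1/3}=\infty$ a.s. Lemma 3.1(c) with $\ell=j^{1/3}$ then gives $\limsup Z_\ell/\ell=\infty$ a.s.

Now assume (2.1). Put $c=\vartheta\varepsilon_0$ and $F=\log2-\log\varrho_{\mathcal L}(\varepsilon_0)$. Lemma 3.1(c) gives
$$\tfrac12\min\{1,j\,\mathbf P(R>2cj)\}\le\mathbf P\big(\max_{i\le j}R_i>2cj\big)\le\mathbf P(F>cj).$$
So $j\,\mathbf P(R>2cj)\le2\mathbf P(F>cj)$ for large $j$. Multiplying by $j^{p-1}$ and summing gives $\mathbf ER^{p+1}<\infty$. ∎

## 5 Preparation 2: Two estimates for random walks

The first estimate is a quantitative form of a theorem of Kiefer and Wolfowitz [6]. Their theorem says that a random walk with negative drift and steps in $L^{q+1}$ has its supremum in $L^q$.

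**Lemma 5.1.** *Let $q,\mu>0$ and $0<c<1$. Let $\Theta,\Theta_1,\Theta_2,\dots\ge0$ be i.i.d. with $\mathbf E\Theta\le(1-c)\mu$. Then $M=\sup_{j\ge0}\sum_{i\le j}(\Theta_i-\mu)$ satisfies*
$$\mathbf EM^q\le C(q,c)\,\mu^{-1}\mathbf E\Theta^{q+1}.$$

**Proof of Lemma 5.1.** By monotone convergence we may assume $\Theta$ bounded, so that $M$ has all moments. The variable $M'=(M+\Theta-\mu)^+$ has the law of $M$. Convexity of $x\mapsto(x^+)^{q+1}$ gives $M^{q+1}\ge M'^{\,q+1}+(q+1)M'^{\,q}(\mu-\Theta)$. Taking expectations,
$$\mu\,\mathbf EM^q\le\mathbf E[\Theta(M+\Theta)^q]\le(1+c)\,\mathbf E\Theta\,\mathbf EM^q+C(q,c)\,\mathbf E\Theta^{q+1}.$$
The claim follows because $(1+c)\mathbf E\Theta\le(1-c^2)\mu$. ∎

For the rest of the proof of Theorem 2.1 we assume (H). Fix $a\in(0,d_*/2)$ and define $\eta>0$ by $\gamma_\sigma/(d_*+a)^2=1-5\eta$. Let $O$ be the open set of $f\in C[0,D]$ with $-d_*<f<2a$ and $|f(D)|<a/2$. By Theorem I with $I=[-d_*+a/2,\,3a/2]$, we can fix $D$ such that
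$$-\mathbb E\log\inf_{|y|\le a}\mathbb P(y+\mathsf B\in O\mid B')\le(1-4\eta)D.\tag{5.1}$$

Let $n=\lceil D\ell^2\rceil$, $0<\delta\le\min(1,a/2)$ and $b=\delta\ell$. Call step $i$ *ordinary* if $R_i+1\le b$, and *exceptional* otherwise. Under $\mathbf P_{\mathcal L}$ take independent variables $\tilde X_i$ as follows. For ordinary $i$, $\tilde X_i$ has the law of $X_i$ given $G_i(b)$. For exceptional $i$, $\tilde X_i=0$. Let $\tilde T$ be their partial sums, and put
$$\chi=-\log\inf_{|y|\le a\ell}\mathbf P_{\mathcal L}\big(y+\tilde T_i\in[-d_*\ell,2a\ell]\ \forall i\le n,\ \ |y+\tilde T_n|\le a\ell/2\big).$$

**Lemma 5.2.** *Let $r\ge2$. If $\delta$ is small enough, then*

*(a) $\mathbf P(\chi>x)\le Cx^{-r}$ for all large $\ell$ and $1\le x\le\sqrt\ell$;*

*(b) $\limsup_{\ell\to\infty}\mathbf E[\chi;\chi\le\sqrt\ell]\le(1-4\eta)D$.*

**Proof of Lemma 5.2.**

*Step 1: coupling.* Couple the variables so that $\tilde X_i=X_i$ when $i$ is ordinary and $G_i(b)$ occurs. For $b\ge1$, (H) and Lemma 3.1(b) give
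$$\mathbf P(\tilde X_1\ne X_1)\le\mathbf Eh(b)+\mathbf P(R+1>b)=o(\ell^{-2}).\tag{5.2}$$
Since $|\tilde X_1|\le b$, it follows that $\mathbf E(\tilde X_1-X_1)^2\to0$. By Cauchy–Schwarz, $\mathbf E|\tilde X_1-X_1|=o(1/\ell)$.

Let $m_i$ and $s_i^2$ be the quenched mean and variance of $\tilde X_i$, and let $e_i=\mathbf E_{\mathcal L}|\tilde X_i-m_i|$. Using (A0), there is $c>0$ such that for large $\ell$,
$$\mathbf Em_1=o(1/\ell),\qquad\mathbf E(m_1^2+s_1^2)\le C,\qquad\mathbf E(e_1\wedge1)\ge2c.$$

*Step 2: good pieces.* For an integer $1\le j\le\ell^{1/4}$, cut the block into $j$ pieces with lengths between $n/(2j)$ and $2n/j$. Constants below do not depend on $j$. Call a piece of length $n'$ *good* if, within it,

- all partial sums of the $m_i$ have modulus at most $a\ell/4$;
- $\sum s_i^2\le(a\ell)^2/64$;
- $\sum e_i\ge cn'$.

We use Bennett's inequality in maximal form. For independent centred variables bounded above by $\beta$, with total variance at most $v$, the probability that some partial sum exceeds $z$ is at most $(ev/(z\beta))^{z/\beta}$.

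Apply it to $\pm(m_i-\mathbf Em_i)$ with $\beta=2b$, $z=a\ell/8$ and $v=C\ell^2/j$. The first condition fails with probability at most $Cj^{-a/(16\delta)}$.

Apply it to $s_i^2-\mathbf Es_i^2$ with $\beta=b^2$, $z=(a\ell)^2/128$ and $v=Cb^2\ell^2/j$. Once $j$ exceeds a constant we have $n'\mathbf Es_1^2\le z$. So the second condition fails with probability at most $Cj^{-a^2/(128\delta^2)}$. For bounded $j$ this bound is trivial.

By Hoeffding's inequality, the third condition fails with probability at most $e^{-2c^2n'}$. Hence, for small $\delta$, all $j$ pieces are good except with probability $Cj^{-2r}$.

*Step 3: crossing a good piece.* Start at $y$ with $|y|\le a\ell$. Put
$$f_i=\tfrac12\big(\operatorname{sgn}(\tilde X_i-m_i)-\mathbf E_{\mathcal L}\operatorname{sgn}(\tilde X_i-m_i)\big),\qquad\theta=-\frac{2(y+\sum m_i)}{\sum e_i}.$$
Then $|f_i|\le1$, and $|\theta|\le C\ell/n'\le1$ for large $\ell$. Change the measure by the density $\prod(1+\theta f_i)$. The steps stay independent, with means $m_i+\theta e_i/2$ and variances at most $2s_i^2$.

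The new mean path stays in $[-3a\ell/2,3a\ell/2]$ and ends at $0$. By Kolmogorov's inequality, the walk stays within $a\ell/4$ of it with new probability at least $1/2$. The density has second moment at most $e^{\theta^2n'}\le e^{Cj}$. By Cauchy–Schwarz, the original walk therefore stays in $[-2a\ell,2a\ell]$ and ends in $[-a\ell/4,a\ell/4]$ with probability at least $e^{-Cj}/4$.

If all pieces are good, the Markov property gives $\chi\le C'j^2$ for a constant $C'\ge1$. Taking $j=\lfloor\sqrt{x/C'}\rfloor$ proves (a); the case $x<C'$ is trivial.

*Step 4: proof of (b).* By (5.2), the quenched total variation distance between $(\tilde X_i)_{i\le n}$ and $(X_i)_{i\le n}$ has mean $o(1)$. The map $\nu\mapsto\inf_{|y|\le a}\nu(O-y)$ is lower semicontinuous, since $O$ is open and $[-a,a]$ is compact. So Lemma 3.2 and (5.1) give $\limsup\mathbf E(\chi\wedge K)\le(1-4\eta)D$ for each $K$. By (a), $\mathbf E[\chi;\chi\le\sqrt\ell]\le\mathbf E(\chi\wedge K)+CK^{1-r}$. Let $K\to\infty$. ∎

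## 6 Preparation 3: Survival under a raised barrier

**Proposition 6.1.** *Let $a\in(0,d_*/2)$ and $p>0$. There are functions $H_\ell\ge0$ of the environment such that for all large $\ell$, a.s.,*
$$\mathbf P_{\mathcal L}\big(\text{some ray satisfies }U(u_j)\le j\ell^{-2}+3a\ell+H_\ell\ \ \forall j\big)\ge e^{-(d_*+a)\ell-H_\ell}.\tag{6.1}$$
*They have the following properties.*

*(i) $\mathbf P(H_\ell>a\ell)\to0$.*

*(ii) If $\mathbf ER^3<\infty$, these probabilities are summable along $\ell=(1+a)^k$.*

*(iii) If $\mathbf ER^{p+1}<\infty$, then $\mathbf EH_\ell^p$ is both $o(\ell^p)$ and $O(\ell^2)$.*

**Proof of Proposition 6.1.** Put $\bar p=\max(p,1)$. Choose $\delta$ by Lemma 5.2 with $r=8(\bar p+1)$.

*Step 1: definition of $H_\ell$.* Let $\chi_k$ be the variable $\chi$ for block $k$. Call the block *regular* if $\chi_k\le\sqrt\ell$, and *irregular* otherwise. Put
$$\rho_i=(R_i+1)\mathbf 1_{\{R_i+1>b\}},\qquad\chi_k'=\chi_k\mathbf 1_{\{\chi_k\le\sqrt\ell\}},$$
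$$\Delta_k=\sum_{i\in\text{block }k}(\rho_i+h_i(b))+\ell^4\mathbf 1_{\{\chi_k>\sqrt\ell\}},\qquad S_k=\sum_{m\le k}\Delta_m.$$
With $\mu_0=\eta D/18$, let $H^{(1)},\dots,H^{(4)}$ be the suprema of Lemma 5.1 for the four pairs
$$(\Theta_i,\mu)=(\rho_i,\mu_0/n),\quad(h_i(b),\mu_0/n),\quad(\ell^4\mathbf 1_{\{\chi_i>\sqrt\ell\}},\mu_0),\quad(\chi_i',(1-3\eta)D).$$
Set $H_\ell=6(H^{(1)}+H^{(2)}+H^{(3)})+H^{(4)}$. Then for all $k$,
$$S_k\le H_\ell+\eta Dk,\qquad6S_k+\sum_{m\le k}\chi'_m\le H_\ell+(1-2\eta)Dk.\tag{6.2}$$

*Step 2: properties (i)–(iii).* We have $n\mathbf E\rho_1\to0$ by Lemma 3.1(b), and $n\mathbf Eh(b)\to0$ by (H). Together with Lemma 5.2, this shows that Lemma 5.1 applies to all four pairs for large $\ell$, with $c$ independent of $\ell$. It shows that $H^{(3)}$ and $H^{(4)}$ are bounded in $L^{\bar p}$, and that for $q>0$,
$$\mathbf E(H^{(1)}/\ell)^q\le C\ell^{2-q}\,\mathbf E\rho_1^{q+1},\qquad\mathbf E(H^{(2)}/\ell)^q\le C\ell^{2-q}\,\mathbf Eh(b)^{q+1}.\tag{6.3}$$

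The second bound is at most $C\ell^2\mathbf Eh(b)$, which tends to $0$. The first tends to $0$ for $q<2$ by Lemma 3.1(b), and for $q\ge2$ if $\mathbf ER^{q+1}<\infty$. Since also $h(b)\le2R+1$, this proves (i) and (iii).

For (ii), take $q=1$ in the first bound and $q=3$ in the second. Summing along the geometric sequence,
$$\sum_\ell\Big(\ell\rho_1^2+\ell^{-1}\min(\ell,2R+1)^4\Big)\le C(R+1)^3.$$
Markov's inequality now gives (ii).

*Step 3: admissible particles.* Let $v=(1-\eta)D$ and $b_i=\max(b,R_i+1)$. We give a line of descent *states* $y_0=0,y_1,y_2,\dots$, and say that it *passes* block $k$ if the following hold.

- At each step $i$ of the block, $|U(u_i)-U(u_{i-1})|\le b_i$ and $\log W(u_{i-1})\le b_i$.
- If the block is regular, consider the path that starts at $y_{k-1}$ and makes only the displacements of the ordinary steps. It stays in $[-d_*\ell,2a\ell]$ and ends in $[-a\ell/2,a\ell/2]$.

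For a regular block, $y_k$ is the endpoint of this path minus $v$. For an irregular block, $y_k=0$. Thus $|y_k|\le a\ell$ for large $\ell$. A particle of generation $kn$ is *admissible* if its ancestral line passes blocks $1,\dots,k$.

Exceptional displacements have modulus at most $\rho_i$, and $nb+a\ell+v\le\ell^4$ for large $\ell$. So induction gives $|U(u_{kn})-kv-y_k|\le S_k$ for admissible $u$. In the same way, for $(k-1)n\le j\le kn$,
$$\underline U_k:=(k-1)v-d_*\ell-S_k\ \le\ U(u_j)\ \le\ (k-1)v+2a\ell+S_k.\tag{6.4}$$
By (6.2), the right side is at most $j\ell^{-2}+3a\ell+H_\ell$ for large $\ell$.

Let $\pi_k(y)$ be the quenched probability that the associated walk passes block $k$ from state $y$. By Lemma 3.1(a), an ordinary step has $-\log g_i(b)\le2b$, and hence $-\log g_i(b)\le2h_i(b)$. An exceptional step has $-\log g_i(b_i)\le2\rho_i$. Therefore
$$\pi_k(y)\ge e^{-\beta_k}\quad(|y|\le a\ell),\qquad\beta_k:=\chi_k'+2\Delta_k.$$

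*Step 4: the martingale.* For admissible $u$ in generation $kn$ put
$$w(u)=e^{-U(u)}\prod_{m\le k}\pi_m(y_{m-1})^{-1},$$
and let $M_k$ be the sum of these weights. By (3.1), $(M_k)$ is a $\mathbf P_{\mathcal L}$-martingale with $M_0=1$.

Fix an admissible $u$ in generation $(k-1)n$. Let $\Gamma(u)=\sum e^{-(U(u')-U(u))}$, summed over its admissible descendants $u'$ in generation $kn$. Expand $\Gamma(u)^2$ according to the last common ancestor $z$ of each pair.

We have $U(z)\ge\underline U_k$ and, for distinct particles, $W(z)\le e^{b+\Delta_k}$. Drop all other constraints, and use $\mathbf E_{\mathcal L}[W(z)^2;W(z)\le x]\le x$. Each of the $n+1$ possible generations of $z$ then contributes at most $e^{U(u)-\underline U_k+b+\Delta_k}$ to the conditional mean of $\Gamma(u)^2$.

Different $u$ have independent descendants. Moreover $w(u)e^{U(u)}\le e^{\beta_1+\dots+\beta_{k-1}}$ and $\mathbf E_{\mathcal L}M_{k-1}=1$. Hence
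$$\mathbf E_{\mathcal L}(M_k-M_{k-1})^2\le(n+1)\exp\Big(\sum_{m<k}\beta_m+2\beta_k-\underline U_k+b+\Delta_k\Big).$$
By (6.2), the exponent is at most
$$\sum_{m\le k}\chi'_m+6S_k+\sqrt\ell+b+d_*\ell-(k-1)v\ \le\ H_\ell+d_*\ell+b+\sqrt\ell+D-\eta Dk.$$
Summing over $k$ and using $b\le a\ell/2$, we get $\sup_k\mathbf E_{\mathcal L}M_k^2\le e^{(d_*+a)\ell+H_\ell}$ for large $\ell$.

The events $\{M_k>0\}$ decrease, and $\mathbf P_{\mathcal L}(M_k>0)\ge1/\mathbf E_{\mathcal L}M_k^2$. Each generation has finitely many admissible particles. König's lemma and (6.4) now give (6.1). ∎

## 7 Proof of sufficiency in Theorem 2.1 (3) and (4)

The *depth* of a particle $u$ is $|u|\ell^{-2}-U(u)$. Let $s_j(x)$ be the quenched probability that a particle of generation $j$ at depth $x\ge0$ starts a surviving ray. Put
$$\Phi_j(x)=\max\{-\log s_j(x),\ d_*\ell\}.$$
This is nonincreasing in $x$, and $Z_\ell\le\Phi_0(0)$. Write $H_\ell^{[m]}$ for $H_\ell$ computed from $(\mathcal L_{m+i})_{i\ge1}$. By Proposition 6.1,
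$$\Phi_m(4y)\le d_*\ell+2y\qquad\text{whenever }y\ge\max(a\ell,H_\ell^{[m]}).\tag{7.1}$$
It remains to reach such a depth at small cost.

*Step 1: keeping the depth.* Children with displacement at most $\ell^{-2}$ lose no depth. With $s=e^{-\Phi_j(x)}\le e^{-d_*\ell}$, this gives
$$s_{j-1}(x)\ge\mathbf E_{\mathcal L}\big[1-e^{-sN_j(\ell^{-2})}\big]\ge e^{-1}s\,\mathbf E_{\mathcal L}\big[N_j(\ell^{-2})\wedge e^{d_*\ell}\big].$$
Hence
$$\Phi_{j-1}(x)\le\Phi_j(x)+Y_j^*+1.\tag{7.2}$$

*Step 2: gaining depth.* For $A>0$ let $\omega=\inf\{x\ge-A:Y(x)\le R+A\}$. Then $-A\le\omega\le R$ and $Y(\omega)\le R+A$.

As $A\uparrow\infty$, $\omega$ decreases to the quenched essential infimum of $X$. By (A0) this limit has negative mean, possibly $-\infty$. Since $\mathbf ER<\infty$, we can fix $A$ with $\mu:=-\mathbf E\omega>0$. Following one child with displacement at most $\omega_j$ gives
$$\Phi_{j-1}(x)\le\Phi_j(x-\omega_j)+R_j+A\qquad\text{if }x\ge\max(0,\omega_j).\tag{7.3}$$

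*Step 3: conclusion.* Let $\Omega_j=\sum_{i\le j}\omega_i$, and let $\tau$ be the first time at which $\Omega$ attains its overall maximum. This time is a.s. finite and does not depend on $\ell$. Put
$$m_0=\lceil20a\ell/\mu\rceil,\qquad C_1=\mathbf ER+A+2+\mu/10.$$
Neither $\mu$ nor $C_1$ depends on $a$. By the strong law, a.s. for large $\ell$,
$$m_0\ge\tau,\qquad\Omega_{m_0}\le-\mu m_0/5,\qquad\sum_{j\le m_0}R_j\le(\mathbf ER+2)m_0.$$

Use (7.2) until time $\tau$, and then (7.3) until time $m_0$. This is allowed because the depths $\Omega_\tau-\Omega_j$ are nonnegative. Finish with (7.1) for $y=\mu m_0/20$. On $\{H_\ell^{[m_0]}\le a\ell\}$ we obtain
$$Z_\ell\le d_*\ell+\sum_{j\le\tau}(Y_j^*+1)+C_1m_0.$$

Under the conditions of (3), the sum is $o(\ell)$ in probability. By Proposition 6.1(i), $\mathbf P(Z_\ell/\ell>d_*+21C_1a/\mu)\to0$.

Under the conditions of (4), the sum is $o(\ell)$ a.s. Proposition 6.1(ii), the Borel–Cantelli lemma and monotonicity give $\limsup Z_\ell/\ell\le(1+a)(d_*+20C_1a/\mu)$ a.s.

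In both cases, let $a\downarrow0$ and combine with part (2). ∎

## 8 Proofs of Theorem 2.1 (5)–(7) and of the consequences

The argument of Section 7 does not suffice in $L^p$, because a single generation can make both $\tau$ and $Y_j^*$ large. We treat that generation separately.

**Lemma 8.1.** *Assume (2.1), or assume $\mathbf EY(x)^{p+1}<\infty$ for some $x$. Then $\mathbf ER^{p+1}<\infty$. Moreover, there are random variables $t\in L^p$, not depending on $\ell$, and $\Psi_\ell\ge0$, with $\mathbf E\Psi_\ell^p\le C(1+\mathbf E(Y^*)^p)$, such that*
$$Z_\ell\le\Psi_\ell+\sum_{j\le m}(R_j+A)+\Phi_m(0.3\mu m)\qquad\text{for all }m\ge6t.\tag{8.1}$$

**Proof of Lemma 8.1.** In the first case put $c=\vartheta\varepsilon_0$; the moment of $R$ was obtained in Section 4. In the second case put $c=\max(x,1)$ and use $R\le\max(c,Y(c))$.

*Step 1: crossing a difficult generation.* Consider the event that a particle of generation $j$ has a line of descent to generation $j'$ whose displacement after $k$ steps is at most $ck$, for all $k\le j'-j$. Let $e^{-F_{j,j'}}$ be its quenched probability. Then $F_{j,j'}$ depends only on $\mathcal L_{j+1},\dots,\mathcal L_{j'}$, and
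$$\Phi_j(y+c(j'-j))\le\Phi_{j'}(y)+F_{j,j'}\qquad(y\ge0).\tag{8.2}$$
We claim that
$$\sum_k\mathbf E[F_{0,k}^p;R_k>\mu k]<\infty.\tag{8.3}$$

In the first case, $F_{0,k}\le F:=-\log\varrho_{\mathcal L}(\varepsilon_0)\in L^p$. For large $k$, the event $\{R_j\le\mu j\ \forall j>k\}$ has probability at least $1/2$, and it is independent of $\mathcal L_1,\dots,\mathcal L_k$. So the $k$-th term is at most
$$2\,\mathbf E[F^p;\ k\text{ is the last index with }R_k>\mu k].$$
These events are disjoint, which proves (8.3).

In the second case, $F_{0,k}\le\sum_{j\le k}Y_j(c)$. The $k$-th term is then at most $Ck^p\mathbf P(R>\mu k)+C\mathbf E[Y(c)^p;R>\mu k]$, which is summable.

Fix an integer $t_0\ge10(1+c/\mu)$ and put $k(i)=\lfloor i/t_0\rfloor$. Define
$$F^*=\sup_{i\ge t_0}F_{i-k(i),\,i}\,\mathbf 1_{\{R_i>\mu i/10\}}.$$
By stationarity, $\mathbf E(F^*)^p$ is at most $t_0$ times the sum in (8.3).

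*Step 2: deleting one generation.* Let $\Sigma=\sup_{j\ge0}(|\Omega_j+\mu j|-\mu j/10)$ and $\bar p=\max(p,1)$. Since (H) gives $\mathbf ER^2<\infty$, we have $\omega\in L^{\bar p+1}$. So $\Sigma\in L^{\bar p}$ by the Kiefer–Wolfowitz theorem.

Let $\Sigma^{(i)}$ be $\Sigma$ computed after deleting $\mathcal L_i$ from the environment. Put
$$t_i=t_0+\lceil10\Sigma^{(i)}/\mu\rceil,\qquad t=\min_it_i,\qquad\Psi_\ell=F^*+\sum_{j\le3t}(Y_j^*+1).$$
Each $t_j$ has the law of $t_1$, is independent of $\mathcal L_j$, and is at least $t$. Therefore
$$\mathbf E\Big(\sum_{j\le3t}(Y^*_j+1)\Big)^p\le\sum_j\mathbf E\big[(Y_j^*+1)^p(3t_j)^{\bar p-1};\ j\le3t_j\big]=\mathbf E(Y^*+1)^p\ \mathbf E(3t_1)^{\bar p}.$$
This proves the moment bounds.

*Step 3: proof of (8.1).* Choose $i$ with $t_i=t$, and let $\Omega'$ be the walk $\Omega$ with $\omega_i$ replaced by $0$. Then $|\Omega'_j+\mu j|\le\mu(t+j)/10$ for all $j$. In particular,
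$$-1.2\mu j\le\Omega_j'\le-0.8\mu j\qquad(j\ge t).$$
Fix $m\ge6t$. There are three cases.

*Case 1: $i\le2t$.* The maximum of $\Omega'$ over $j\ge2t$ is attained at some $s\le3t$. Use (7.2) until time $s$ and (7.3) afterwards. The depths $\Omega'_s-\Omega'_j$ are nonnegative. At time $m$ the depth is at least $0.8\mu m-2.4\mu t\ge0.4\mu m$.

*Case 2: $i>2t$, and either $i>m$ or $R_i\le\mu i/10$.* The overall maximum of $\Omega'$ is nonnegative and is attained at some $s<t$. Use (7.2) until time $s$ and (7.3) afterwards. At times $s\le j<i$ the depth is $\Omega_s'-\Omega_j'\ge\max(0,-\Omega_j')$. Since $\omega_i\le R_i$, at times $i\le j\le m$ it is at least $0.8\mu j-0.1\mu i\ge0.7\mu j$.

*Case 3: $2t<i\le m$ and $R_i>\mu i/10$.* Let $k=k(i)$, so that $k\ge1$ and $(c+\mu)k\le\mu i/10$. Proceed as in Case 2 until time $i-k\ge t$. Then use (8.2) until time $i$, at cost at most $F^*$. The remaining depth is at least $0.8\mu(i-k)-ck\ge0.7\mu i$. Continue with (7.3). At time $j\ge i$ the depth is at least
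$$0.7\mu i+\Omega_i'-\Omega_j'\ge0.8\mu j-0.5\mu i\ge0.3\mu j.$$

In each case the final depth is at least $0.3\mu m$, and the total cost is within the bound (8.1). ∎

**Proof of Theorem 2.1 (5) and (6).** Assume (H), that $Y^*/\ell\to0$ in $L^p$, and either hypothesis of Lemma 8.1. It suffices to prove (1.1) in $L^p$, since this implies (2.1).

Let $\Sigma'=\sup_{j\ge0}\sum_{i\le j}(R_i-\mathbf ER-1)$, which lies in $L^p$. Let $m$ be the first number of the form $2^km_0$ with
$$m\ge\max\{6t,\ \Sigma',\ 20H_\ell^{[m]}/\mu\}.\tag{8.4}$$
By (8.1), and by (7.1) with $y=\mu m/20$,
$$Z_\ell\le d_*\ell+\Psi_\ell+C_1m.\tag{8.5}$$
For $x=2^km_0$, stationarity gives
$$\mathbf P(m>x)\le\mathbf P(6t>x)+\mathbf P(\Sigma'>x)+\mathbf P(20H_\ell/\mu>x).$$
Summing over $k$ and using Proposition 6.1(iii),
$$\mathbf Em^p\le m_0^p+C\,\mathbf E[t^p+\Sigma'^{\,p}+H_\ell^p]=m_0^p+o(\ell^p).$$
Also $\mathbf E\Psi_\ell^p=o(\ell^p)$. Hence $\limsup\mathbf E((Z_\ell/\ell-d_*)^+)^p\le(20C_1a/\mu)^p$, and $a$ is arbitrary. Finally, $(d_*-Z_\ell/\ell)^+$ is bounded and tends to $0$ a.s. by part (2). ∎

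**Proof of Theorem 2.1 (7).** Proposition 6.1(iii), with $p+2$ in place of $p$, gives $\mathbf P(H_\ell>a\ell)=O(\ell^{-p})$. So (8.4) holds for $m=m_0$ except with probability $O(\ell^{-p})$.

Since $Y^*\le Y(0)$, the variables $\Psi_\ell$ are bounded in $L^p$. Now (8.5) with small $a$ gives $\mathbf P(Z_\ell/\ell>d_*+x)=O(\ell^{-p})$. Proposition 4.1 bounds the deviation in the other direction. ∎

**Proof of Corollary 2.1.** (a) By (A0), $Y(0)<\infty$. We have $1-g(x)\le h(x)\le2(1-g(x))$ for large $x$, and $x^2\mathbf P(|X|>x)\to0$. So (H) is equivalent to $x^2\mathbf P(\xi>x)\to0$, which is the stated condition.

(b) If $x\ge\max(2J,1)$, Markov's inequality gives $g(x)\ge1/2$. Then $h(x)\le2(1-g(x))$ and $h(x)<x$. Lemma 3.1(b) therefore gives $R\le4J+2$. Moreover,
$$\mathbf Eh(x)\le2\mathbf P(\max(|X|,\xi)>x)+x\,\mathbf P(J>x/2)=o(x^{-2}).$$
Apply Theorem 2.1 (4)–(6), using $Y^*\le Y(0)$. ∎

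**Verification of Example 2.1.** Given $Q$, the variable $X$ is Gaussian with mean $\mathbf EQ-Q$ and variance $\vartheta^2$. So (A0) holds and $\mathbf EX^2<\infty$. For $x\ge0$ we have $Q\le Y(x)\le Q+C$, and hence $Q\le R\le Q+C$.

The quenched law of $(X+Q,\xi-Q)$ does not depend on $Q$ and has all exponential moments. Therefore $\mathbf Eh(x)\le x\mathbf P(Q>x/2)+Ce^{-x}$ for large $x$. Together with Lemma 3.1(b), this shows that (H) is equivalent to $x^3\mathbf P(Q>x)\to0$. The three claims now follow from Theorem 2.1 (3)–(6). ∎
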